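\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Tr}{\mathsf T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the wellposedness of the generalized Langevin model of turbulence,\\ with a sharp anisotropy threshold}
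\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Langevin model of Haworth and Pope is a kinetic McKean equation in which a pressure keeps the position uniformly distributed, while the drift and the diffusion depend on conditional moments of the velocity and on their gradients. First, we prove local strong existence and uniqueness on the torus, in any dimension and for Sobolev data of any size, under a pointwise determinant condition. Second, we show that when this determinant has a zero in the right half-plane, generic data admit no solution of the same regularity. Third, we evaluate the condition. For the standard isotropization-of-production model, a Gaussian initial condition satisfies it exactly when the ratio of the extreme eigenvalues of the Reynolds tensor stays below $20.59\ldots$ The illposedness above this threshold is caused by the McKean dependence of the diffusion coefficient.
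\end{abstract}

\section{Introduction}

In the Lagrangian approach to turbulence, the statistics of an incompressible flow are represented by the position and velocity $(X_t,U_t)\in\TT^d\times\RR^d$ of a random fluid particle. The reference dynamics is the generalized Langevin model of Haworth and Pope \cite{HP,Pope00}:
\begin{equation}\label{sde}
\left\{
\begin{aligned}
&dX_t=U_t\,dt+\sqrt{2\nu}\,dB_t,\\
&dU_t=(F-\nabla_xP)(t,X_t)\,dt+G(t,X_t)\big(U_t-u(t,X_t)\big)\,dt+\sqrt{2a(t,X_t)}\,dW_t,\\
&X_t\text{ is uniformly distributed on $\TT^d$ for all }t.
\end{aligned}
\right.
\end{equation}
Here $B$ and $W$ are independent Brownian motions and $\nu\geq0$ is the molecular viscosity. The case of main interest is $\nu=0$. The mean pressure $P$ is an unknown, whose role is to enforce the last line. The mean velocity $u(t,x)=\EE[U_t\,|\,X_t=x]$ is part of a vector of conditional moments
\[
m(t,x)=\EE[\varphi(U_t)\,|\,X_t=x]\in\RR^N,
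\]
and the coefficients are functions of these moments and of their gradients:
\begin{equation}\label{coef}
F=F(x,m),\qquad G=G^0(x,m)+\sum_{j,l}G^{jl}(x,m)\,\partial_{x_j}m_l,\qquad a=a^0(x,m)+\sum_{j,l}a^{jl}(x,m)\,\partial_{x_j}m_l .
\end{equation}

The standard example has $d=3$, $\varphi(v)=(v,v\otimes v)$ and $F=0$. Let $R(t,x)$ be the conditional covariance of $U_t$, called the Reynolds tensor. Set $\mathsf k=\frac12\operatorname{Trace}R$ and $\mathcal P=-\sum_{i,j}R_{ij}\partial_{x_j}u_i$, and let the dissipation $\varepsilon$ be a smooth positive function of $x$ and $\mathsf k>0$, for instance a multiple of $\mathsf k^{3/2}$. The \emph{isotropization-of-production} (IP) model \cite{Pope94} is
\begin{equation}\label{IP}
G_{ij}=-\frac{C_R}2\,\frac{\varepsilon}{\mathsf k}\,\delta_{ij}+C_2\,\partial_{x_j}u_i,\qquad a=\frac13\big((C_R-1)\varepsilon+C_2\mathcal P\big)I,
\end{equation}
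with constants $C_R>1$ and $C_2\geq0$. The usual value is $C_2=3/5$. The case $C_2=0$ is the \emph{simplified Langevin model}.

Models of this kind motivate the work of Bossy and Jabir \cite{BJ18} on conditional McKean diffusion coefficients. They treat bounded coefficients and a nondegenerate position noise. They identify the combination of a degenerate noise, an unbounded drift and a singular kernel as the obstacle to further progress. Equation \eqref{sde} has these three features and a fourth one: $\nabla_xP$, $G$ and $a$ each carry one more derivative than the law of the solution.

We attach to each initial density an explicit matrix $\Dd(x,\lambda,\omega)$, defined for $\Re\lambda\ge0$ and $|\omega|=1$. Our main results are the following.
\begin{itemize}
\item If $\det\Dd$ never vanishes, then \eqref{sde} has a unique strong solution on a time interval independent of $\nu\in[0,1]$ (Theorem \ref{thm:wp}). Uniqueness holds among all solutions with bounded $\nabla_xP$ and continuous $m$, $\nabla_xm$.
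\item If $\nu=0$ and $\det\Dd$ has a zero with $\Re\lambda>0$, then generically there is no solution with the regularity of the data, on any time interval (Theorem \ref{thm:ip}).
\item For the IP model and conditionally Gaussian data, the first case occurs if and only if, at every point,
\begin{equation}\label{threshold}
C_2\Big(1+\frac{4-\pi}{24}\,\frac{(\kappa-1)^2}{\kappa}\Big)<1,\qquad \kappa=\frac{\text{largest eigenvalue of }R}{\text{smallest eigenvalue of }R}.
\end{equation}
The second case occurs if the reverse strict inequality holds at some point (Theorem \ref{thm:gauss}). For $C_2=3/5$, condition \eqref{threshold} reads $\kappa<20.59\ldots$
\end{itemize}
In the modelling literature, \eqref{IP} is called realizable when $a\geq0$ (see \cite{DS,Pope94}). A constant Gaussian state has $a>0$ whatever its anisotropy, so realizability does not imply wellposedness.

The existence theorem is local in time, and Proposition \ref{prop:loss} shows that the determinant condition can indeed be lost in finite time. We do not treat walls, nor the borderline data for which $\det\Dd$ vanishes only on the imaginary axis. Theorem \ref{thm:ip} does not exclude solutions that are rougher than their initial condition.

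\subsection*{Review of related results}

Bossy, Jabir and Talay \cite{BJT} proved wellposedness for kinetic equations with a bounded conditional drift, and Bossy and Jabir \cite{BJ15} added a specular boundary condition. In these papers and in \cite{BJ18} there is no pressure, and the coefficients do not involve gradients of the moments. To our knowledge, the only previous existence theorem for a Langevin model with the uniform mass constraint is that of Bossy, Fontbona, Jabin and Jabir \cite{BFJJ}. It gives short-time solutions for $d=1$, constant $G$ and $a$, and analytic data subject to a size condition. The recent notes \cite{BHMO}, which extend \eqref{IP} to density currents, take the existence of a solution as an assumption.

For $\nu=0$ and $F=G=a=0$, the density solves Brenier's kinetic Euler equation \cite{Br}. Han-Kwan and Nguyen \cite{HKN} and Baradat \cite{Ba} proved that it is illposed near homogeneous profiles that are unstable in the sense of Penrose \cite{Pe}. For the related Vlasov--Benney equation, Han-Kwan and Rousset \cite{HKR} obtained Sobolev wellposedness under a pointwise Penrose condition, and Ertzbischoff and Han-Kwan \cite{EHK} extended their method to thick sprays. We take from \cite{HKR} the idea of inverting a space-time pseudodifferential equation for the moments. These works concern equations without noise. Our determinant reduces to a Penrose function when $G^{jl}=a^{jl}=0$. In general it also involves the drift and the diffusion, and it can vanish for a Gaussian profile, which a Penrose function of this kind never does.

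We also use the half-derivative averaging lemma of Jabin and Vega \cite{JV}, in a form proved by the multiplier method of \cite{AL,JLT}. Nonexistence is deduced from a microlocal constraint on the data, in the spirit of M\'etivier \cite{Me}.

\subsubsection*{Notations}

The torus $\TT^d=(\RR/2\pi\mathbb Z)^d$ carries the normalized Lebesgue measure, and $\jb v=(1+|v|^2)^{1/2}$. The Fourier transform of $g(x,v)$ is $\hat g(k,\eta)$. We write $H^{\sigma,n}=H^\sigma(\TT^d;H^n(\RR^d))$. A subscript $r$ on a space means that the norm is applied to $\jb v^rg$, and $\|g\|_r=\|\jb v^rg\|_{L^2}$. We abbreviate $L^p((0,T);Z)$ to $L^p_TZ$ and set
\[
E_r=C([0,T];L^2_r)\cap L^2_TH^{0,1}_r,\qquad \Ww=L^2_TH^{1/2}(\TT^d).
\]
We fix $q>d/2+4$ and an integer $s\geq2d+10$, and define
\[
\|f\|_{\Hh^n}^2=\sum_{|\alpha|\leq n}\|\partial_{x,v}^\alpha f\|_{q+n-|\alpha|}^2,\qquad \Zz=C^{d+2}\big(\TT^d;H^3_{q+1}(\RR^d)\big).
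\]
Constants may always depend on $d,q,s$ and on the functions that define the model.

\section{Wellposedness for stable initial conditions}\label{sec:wp}

The following assumptions are in force throughout the paper.

\begin{hypothesis}
\textbf{(H0)} The map $\varphi:\RR^d\to\RR^N$ is smooth, its first $d$ components are $v$, and $\varphi$ and all its derivatives are $O(\jb v^2)$.

\noindent\textbf{(H1)} The functions $F,G^0,G^{jl},a^0,a^{jl}$ are smooth on $\TT^d\times\mathcal O$, for some open set $\mathcal O\subset\RR^N$. The matrices $a^0,a^{jl}$ are symmetric.
\end{hypothesis}

A \emph{solution} on $[0,T]$ is a square integrable weak solution of \eqref{sde}--\eqref{coef} such that $\nabla_xP$ is bounded and measurable, $m$ and $\nabla_xm$ are continuous on $[0,T]\times\TT^d$, $m$ takes values in $\mathcal O$, and $a$ is positive definite. We normalize $P$ to have mean zero. A solution is \emph{regular} if $(X_t,U_t)$ has a density $f\in L^\infty_T\Hh^s$.

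A function $f\in\Hh^s$ is \emph{admissible} if $f\geq0$, $\int f\,dv=1$, $\nabla_x\cdot\int vf\,dv=0$, the moments $m=\int\varphi f\,dv$ take values in $\mathcal O$, and the corresponding $a$ is positive definite.

The Fokker--Planck equation of \eqref{sde} is
\begin{equation}\label{FP}
\Ll f:=\Tr f-\nabla_v\cdot(a\nabla_vf-bf)=0,\qquad \Tr=\partial_t+v\cdot\nabla_x-\nu\Delta_x,\quad b=F-\nabla_xP+G(v-u).
\end{equation}
We collect the mean fields in $w=(w_0,\dots,w_N)=(P,m)$. The terms of $\nabla_v\cdot(a\nabla_vf-bf)$ that contain their gradients add up to $\Sigma\cdot\nabla w=\sum_j\Sigma^j\partial_{x_j}w$, where the row vectors $\Sigma^j=\Sigma^j[f]$ have entries
\[
\Sigma^j_0=\partial_{v_j}f,\qquad \Sigma^j_l=\nabla_v\cdot\big(a^{jl}\nabla_vf-G^{jl}(v-u)f\big),\quad 1\le l\le N.
\]
For a unit vector $\omega$, let $\psi_\omega(v)$ be the column vector $\big((1-i\omega\cdot v)^2,\varphi(v)\big)$. For $\Re\lambda>0$ define
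\begin{equation}\label{D}
\Kk(x,\lambda,\omega)=\int\psi_\omega(v)\,\frac{i\omega\cdot\Sigma(x,v)}{\lambda+i\omega\cdot v}\,dv,\qquad \Dd=I-\Kk .
\end{equation}
By Lemma \ref{lem:symb} below, $\Dd$ extends continuously to $\Re\lambda\geq0$ and tends to $I$ as $|\lambda|\to\infty$.

For admissible $f$ we have $\int\Sigma^j\,dv=0$ and $\int v_i\Sigma^j_l\,dv=-\delta_{ij}\delta_{l0}$. Since $\frac{(1-iy)^2}{\lambda+iy}=\frac{(1+\lambda)^2}{\lambda+iy}+iy-2-\lambda$, the row of $\Dd$ with index $0$ is
\begin{equation}\label{row0}
\Dd_{0\,\cdot}=-(1+\lambda)^2\int\frac{i\omega\cdot\Sigma}{\lambda+i\omega\cdot v}\,dv .
\end{equation}
Hence a vector $w\in\mathbb C^{N+1}$ satisfies $\Dd w=0$ exactly when
\begin{equation}\label{mode}
g=\frac{(i\omega\cdot\Sigma)w}{\lambda+i\omega\cdot v}\quad\text{satisfies}\quad\int g\,dv=0,\quad\int\varphi g\,dv=(w_1,\dots,w_N).
\end{equation}
These are the plane waves of the linearized model with frozen coefficients.

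An admissible $f$ is \emph{stable} if $\det\Dd\neq0$ for all $x$, $\omega$ and $\Re\lambda\geq0$. It is \emph{unstable} if $\det\Dd$ has a zero with $\Re\lambda>0$. For stable $f$ we set
\[
[f]=\|f\|_{\Hh^s}+\sup_x\operatorname{dist}(m,\mathcal O^c)^{-1}+\sup_x|a^{-1}|+\sup_{x,\lambda,\omega}|\det\Dd|^{-1}<\infty .
\]

\begin{theorem}\label{thm:wp}
For every $\Lambda_0$ there are $T,C>0$ such that the following holds for all $\nu\in[0,1]$ and all stable $f_0$ with $[f_0]\leq\Lambda_0$.
\begin{itemize}
\item[(i)] Equation \eqref{sde} has a strong solution on $[0,T]$ with initial density $f_0$. Its density $f$ belongs to $C([0,T];\Hh^s)$, each $f(t)$ is stable with $[f(t)]\leq C$, and $\|(P,m)\|_{L^2_TH^{s+1/2}}\leq C$.
\item[(ii)] Every solution with initial density $f_0$, regular or not, has the same $P$ and $m$ on the common time interval. Uniqueness in law and pathwise uniqueness hold.
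\item[(iii)] If $\bar f$ corresponds to another such pair $(\bar\nu,\bar f_0)$, then $\sup_{t\le T}\|f(t)-\bar f(t)\|_q\leq C\big(\|f_0-\bar f_0\|_q+|\nu-\bar\nu|\big)$.
\end{itemize}
\end{theorem}

By iteration, the solution remains regular and stable on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $[f(t)]\to\infty$ as $t\to T^*$.

\paragraph{Main ingredients of the proof.}
\begin{itemize}
\item[1.] The lost derivative is recovered in two halves. A source that is smooth in $v$ may have $-1/2$ derivative in $x$, and velocity averages of the solution then have $+1/2$ derivative (Lemma \ref{lem:lin}).
\item[2.] This estimate has no small constant, even for small $T$. We show that, up to an error $O(\sqrt T)$, the averages are those produced by $\Tr$ alone (Lemma \ref{lem:free}). The mean fields then solve a system with symbol $\Dd$, which we invert (Proposition \ref{prop:key}).
\item[3.] For $\nu>0$ solutions are easy to construct. Viscosity only moves $\lambda$ further into the right half-plane, so the estimates are uniform and we can let $\nu\to0$.
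\end{itemize}

\subsection{Estimates for the linear kinetic equation}

In this subsection and the next, $T\leq1$ and $\nu\in[0,1]$. The operator $\Ll$ has given measurable coefficients with
\begin{equation}\label{bounds}
\Lambda^{-1}I\leq a(t,x)\leq\Lambda I,\qquad b=b_0(t,x)+b_1(t,x)v,\qquad |b_0|+|b_1|\leq\Lambda .
\end{equation}
Constants depend on $\Lambda$ and on the weight, but not on $T$ or $\nu$.

\begin{lemma}\label{lem:lin}
Let $r\geq0$, and assume that $\mathcal N=\|g_0\|_r+\|Q\|_{L^2_TH^{0,-1}_r}+\|S\|_{L^2_TH^{-1/2,1}_{r+1}}$ is finite. The problem $\Ll g=Q+S$, $g(0)=g_0$, has a unique solution in $L^\infty_TL^2_r\cap L^2_TH^{0,1}_r$. It belongs to $E_r$, and
\[
\|g\|_{E_r}+\|g\|_{L^2_TH^{1/2,-1}_{r-1}}\leq C\mathcal N .
\]
\end{lemma}

\begin{proof}
For $S=0$, existence and uniqueness come from the classical energy method (see \cite{De}). One tests the equation with $\jb v^{2r}\bar g$, after a mollification in $x$ and a cutoff in $v$, both of which commute with $\Tr$. The drift term is integrated by parts in $v$, so its linear growth costs no weight. This gives continuity in $L^2_r$ and
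\begin{equation}\label{energy}
\frac d{dt}\|g\|_r^2+\Lambda^{-1}\|\nabla_vg\|_r^2+2\nu\|\nabla_xg\|_r^2\leq C\|g\|_r^2+2\Re\big\langle\Ll g,\jb v^{2r}g\big\rangle .
\end{equation}
Existence follows by regularizing the coefficients. By density, it remains to prove the estimate when $S$ is smooth in $x$.

Let $A=\|g\|_{L^2_TH^{1/2,-1}_{r-1}}$. Inequality \eqref{energy} gives $\|g\|_{E_r}^2\leq C(\mathcal N^2+\mathcal NA)$. The function $h=\jb v^{r-1}g$ solves $\Tr h=Q'+S'$, with
\[
\|Q'\|_{L^2_TH^{0,-1}}\leq C(\|g\|_{E_r}+\mathcal N),\qquad\|S'\|_{L^2_TH^{-1/2,1}}\leq C\mathcal N .
\]
In Fourier variables, $(\partial_t-k\cdot\nabla_\eta+\nu|k|^2)\hat h=\hat Q'+\hat S'$. For $k\neq0$ let $\theta=\frac\pi2+\arctan(k\cdot\eta/|k|)$. Then $0<\theta<\pi$ and $k\cdot\nabla_\eta\theta\geq|k|\jb\eta^{-2}$. Multiplying the equation by $\theta\overline{\hat h}$ and integrating, we obtain
\[
|k|\iint\jb\eta^{-2}|\hat h|^2\,d\eta\,dt\leq\pi\int|\hat h(0)|^2d\eta+2\pi\iint\big(|\hat Q'|+|\hat S'|\big)|\hat h|\,d\eta\,dt .
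\]
Sum over $k$; the mode $k=0$ is bounded by $\|g\|_{E_r}$. We get $A^2\leq C(\|g\|_{E_r}+\mathcal N)^2+C\mathcal NA$. The two bounds together prove the lemma.
\end{proof}

If $\nu>0$, then \eqref{energy} also allows sources in $L^2_TH^{-1,0}_r$, with a constant depending on $\nu$. In what follows, $\Ll^{-1}$ and $\Tr^{-1}$ denote the solution operators with zero initial condition.

\begin{lemma}\label{lem:free}
Assume in addition that $b=0$ and $\|a(t)\|_{C^2}\leq\Lambda$. Then, for $S\in L^2_TH^{-1/2,3}_1$,
\[
\|\Ll^{-1}S-\Tr^{-1}S\|_{L^2_TH^{1/2,-3}}\leq C\sqrt T\,\|S\|_{L^2_TH^{-1/2,3}} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal V(t,t_0)$ be the difference of the propagators of $\Ll$ and $\Tr$, and let $\tau=t-t_0$. Let $g$ solve $\Ll g=0$ with $g(t_0)=\phi\in H^{0,3}$.

The fields $Y=\tau\nabla_x+\nabla_v$ commute with $\Tr$ and with $\nabla_v$, and $Ya=\tau\nabla_xa$. We apply \eqref{energy} successively to $g$, $Yg$ and $Y^2g$. This is justified by difference quotients along $(x,v)\mapsto(x+\tau h,v+h)$. It shows that the flux $J=a\nabla_vg$ satisfies
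\[
\|(1-Y\cdot Y)J\|_{L^2((t_0,T);L^2)}\leq C\|\phi\|_{H^{0,3}} .
\]
With $\eta'=\eta+(t-t')k$, Duhamel's formula reads
\[
\widehat{\mathcal V(t,t_0)\phi}\,(k,\eta)=\int_{t_0}^te^{-\nu|k|^2(t-t')}\,i\eta'\cdot\hat J(t',k,\eta')\,dt' .
\]
At the point $(t',k,\eta')$ the symbol of $1-Y\cdot Y$ is $\jb{\eta+\tau k}^2$. Moreover
\[
\frac{|\eta'|}{\jb{\eta+\tau k}^2}\leq\frac{C\jb\eta^3}{\jb{\tau k}}\leq\frac{C\jb\eta^3}{\tau\jb k}.
\]
By the Cauchy--Schwarz inequality in $t'$, the operator $\mathcal V(t,t_0):H^{0,3}\to H^{1,-3}$ has norm at most $C\tau^{-1/2}$.

The adjoint equations have the same form after reversing $t$ and $v$. Hence the same bound holds from $H^{-1,3}$ to $H^{0,-3}$, and by interpolation from $H^{-1/2,3}$ to $H^{1/2,-3}$. We conclude by applying Young's inequality to $\int_0^t\mathcal V(t,t_0)S(t_0)\,dt_0$.
\end{proof}

\subsection{The linearized model}

Let $\mathcal S$ be the Banach algebra of locally Lipschitz matrix functions $A(\lambda,\xi)$ on $\{\Re\lambda>0\}\times\RR^d$ that are holomorphic in $\lambda$, with norm $\sup|A|+\sup|\lambda||\nabla_{\lambda,\xi}A|$.

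For $A\in\mathcal S$ and $w\in\Ww$, define $A(\partial)w$ as follows. Extend $w$ by zero to $t>T$, multiply the Laplace transform of its $k$-th Fourier coefficient by $A(\lambda+\nu|k|^2,k)$, and restrict the result to $(0,T)$. By the Paley--Wiener theorem, bounded holomorphic multipliers are causal, so they compose by multiplication. By Plancherel's theorem, their norm on $\Ww$ is at most $e$ times their supremum on $\Re\lambda=1/T$. For $A\in C^{d+2}(\TT^d;\mathcal S)$, with Fourier coefficients $A_h$, we set
\[
\Op(A)w=\sum_{h\in\mathbb Z^d}A_h(\partial)\big(e^{ih\cdot x}w\big).
\]
Finally we extend $\Kk$ by $\Kk(x,\lambda,\xi)=\Kk(x,\lambda/|\xi|,\xi/|\xi|)$ and $\Kk(x,\lambda,0)=0$.

\begin{lemma}\label{lem:symb}
(a) As operators on $\Ww$,
\[
\|\Op(A)\|\leq C\|A\|,\qquad\|\Op(A)\Op(A')-\Op(AA')\|\leq C\sqrt T\|A\|\|A'\|.
\]
(b) The linear map $\Sigma\mapsto\Kk$ is bounded from $\Zz$ to $C^{d+2}(\TT^d;\mathcal S)$. For $|\xi|=1$, $\Kk$ is continuous up to $\Re\lambda=0$ and is $O(\jb\lambda^{-1})$.
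\end{lemma}

\begin{proof}
(a) We have $\|A_h\|\leq C\jb h^{-d-2}\|A\|$, and multiplication by $e^{ih\cdot x}$ has norm at most $C\jb h^{1/2}$. This proves the first bound. Moving $e^{ih\cdot x}$ across $A'_{h'}(\partial)$ shifts $k$ by $h$ in the multiplier. On $\Re\lambda=1/T$, the gradient of $\xi\mapsto A'_{h'}(\lambda+\nu|\xi|^2,\xi)$ is at most
\[
\|A'_{h'}\|\,\frac{1+2\nu|\xi|}{T^{-1}+\nu|\xi|^2}\leq2\sqrt T\,\|A'_{h'}\| .
\]
The error is therefore at most $C\sqrt T\sum_{h,h'}\jb h^{3/2}\jb{h'}^{1/2}\|A_h\|\|A'_{h'}\|$.

(b) Let $z=\lambda/|\xi|$, $\omega=\xi/|\xi|$ and $\phi_\omega=\psi_\omega\,i\omega\cdot\Sigma$. Then $\Kk=\int_0^\infty e^{-zt}\hat\phi_\omega(t\omega)\,dt$, with the Fourier transform taken in $v$. Since $q>d/2+4$, we have $|\nabla_\eta^j\hat\phi_\omega|\leq C\jb\eta^{-3}\|\Sigma\|_\Zz$ for $j\le2$. The same holds for $\nabla_\omega\phi_\omega$. Continuity follows, and one or two integrations by parts in $t$ give
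\[
|\Kk|+|\nabla_\omega\Kk|+\jb z|\partial_z\Kk|\leq C\jb z^{-1}\|\Sigma\|_\Zz .
\]
Thus $|\nabla_{\lambda,\xi}\Kk|\leq C\|\Sigma\|_\Zz/|\lambda|$. Derivatives in $x$ are treated in the same way.
\end{proof}

Define the moment operator $\Pi g=\big(\Pi_0g,\int\varphi g\,dv\big)$. Here $\Pi_0g$ has mean zero and, for $k\ne0$, its $k$-th Fourier coefficient is $\int(1-ik\cdot v/|k|)^2g_k(v)\,dv$, where $g_k$ is the $k$-th coefficient of $g$ in $x$. The functions $\jb v^{2-q}\psi_\omega$ are bounded in $H^3$. Hence $\Pi$ maps $H^{\sigma,-3}_{q-2}$ boundedly into $H^\sigma$, for every $\sigma$.

\begin{proposition}\label{prop:key}
For every $\Lambda$ there are $\delta,T_0,C>0$ with the following property. Let $T\leq T_0$, and assume \eqref{bounds} and $\|a(t)\|_{C^2}\leq\Lambda$. Let $\Sigma(t)\in\Zz$ satisfy $\|\Sigma(0)\|_\Zz\leq\Lambda$ and $\|\Sigma(t)-\Sigma(0)\|_\Zz\leq\delta$. Assume that the matrix \eqref{D} built from $\Sigma(0)$ satisfies $|\det\Dd|\geq1/\Lambda$. If $g\in E_q$ and $w\in\Ww$ solve
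\[
\Ll g=\Sigma\cdot\nabla w+Q,\qquad w=\Pi g+e,
\]
then
\[
\|g\|_{E_q}+\|w\|_\Ww\leq C\big(\|g(0)\|_q+\|Q\|_{L^2_TH^{0,-1}_q}+\|e\|_\Ww\big).
\]
\end{proposition}

\begin{proof}
Denote by $\mathcal N$ the sum on the right. Expanding $\Sigma$ in Fourier series in $x$ shows that
\[
\|\Sigma^j h\|_{H^{\sigma,3}_{q+1}}\leq C\|\Sigma\|_\Zz\|h\|_{H^\sigma(\TT^d)},\qquad|\sigma|\leq1.
\]
Set $S=\Sigma(0)\cdot\nabla w$ and $g_1=\Ll^{-1}S$. By Lemma \ref{lem:lin},
\begin{equation}\label{split}
\|g_1\|_{E_q}\leq C\|w\|_\Ww,\qquad\|\Pi(g-g_1)\|_\Ww\leq C(\mathcal N+\delta\|w\|_\Ww).
\end{equation}

We now compute $\Pi g_1$. Let $\varpi=\jb v^{q-1}$, and let $\Ll_0$ be the operator $\Ll$ without its drift. Then $\Ll_0(\varpi g_1)=\varpi S+Q_1$, where
\[
Q_1=-\varpi\nabla_v\cdot(bg_1)-2\nabla_v\cdot(g_1a\nabla\varpi)+g_1\operatorname{Trace}(a\nabla^2\varpi).
\]
We have $\|Q_1\|_{L^2_TH^{0,-1}}\leq C\|g_1\|_{L^2_TL^2_q}\leq C\sqrt T\|w\|_\Ww$. Apply Lemma \ref{lem:lin} with $r=0$ to $Q_1$, and Lemma \ref{lem:free} to $\varpi S$. Since $\varpi$ commutes with $\Tr$, this gives
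\[
\|g_1-\Tr^{-1}S\|_{L^2_TH^{1/2,-3}_{q-2}}\leq C\sqrt T\|w\|_\Ww .
\]
Next, $S$ differs from $S_1=\sum_j\partial_{x_j}(\Sigma^j(0)w)$ by a term of size $C\|w\|_\Ww$ in $L^2_TH^{1/2,0}_q$. On that space $\Tr^{-1}$ has norm at most $T$. Finally, $\Tr^{-1}$ is the Laplace--Fourier multiplier $(\lambda+\nu|k|^2+ik\cdot v)^{-1}$, so that $\Pi\Tr^{-1}S_1=\Op(\Kk)w$. Therefore
\[
\|\Pi g_1-\Op(\Kk)w\|_\Ww\leq C\sqrt T\|w\|_\Ww.
\]

Together with \eqref{split} and $w=\Pi g+e$, this yields $\|\Op(\Dd)w\|_\Ww\leq C\mathcal N+C(\delta+\sqrt T)\|w\|_\Ww$. By Cramer's rule, $\Dd^{-1}$ is bounded in $C^{d+2}(\TT^d;\mathcal S)$ in terms of $\Lambda$. Applying $\Op(\Dd^{-1})$ and Lemma \ref{lem:symb}(a), we obtain
\[
\|w\|_\Ww\leq C\mathcal N+C(\delta+\sqrt T)\|w\|_\Ww.
\]
The last term is absorbed if $\delta$ and $T_0$ are small. The bound on $g$ then follows from Lemma \ref{lem:lin}.
\end{proof}

\subsection{Preliminary remarks on the nonlinear equation}

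\paragraph{Identification of the law.}
Assume \eqref{bounds} with $a$ continuous, and let $f_0\in L^2_q$ be a probability density. We claim that any weak solution of the linear SDE with coefficients $\nu,a,b$ and initial density $f_0$ has as time marginals the solution $f\in E_q$ of $\Ll f=0$, $f(0)=f_0$.

By regularization of the coefficients, $f$ is a curve of probability densities. The superposition principle \cite{Tr} states that a weakly continuous probability solution of a Fokker--Planck equation, whose coefficients are integrable against it, is the flow of marginals of a solution of the martingale problem. We apply it after embedding the torus in a Euclidean space. For $b=0$ and $a$ bounded, uniformly continuous and uniformly elliptic, this martingale problem is well posed, by \cite{Mz} if $\nu=0$ and by \cite{SV} if $\nu>0$. Girsanov's theorem, localized in $v$, extends uniqueness to our $b$. This proves the claim.

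\paragraph{The pressure.}
Let $f\in E_q$ solve \eqref{FP} with $\int f\,dv=1$. Integrating against $1$ and $v$ gives $\nabla_x\cdot u=0$ and
\begin{equation}\label{poisson}
\Delta_xP=\nabla_x\cdot F-\sum_{i,j}\partial_{x_i}\partial_{x_j}\int v_iv_jf\,dv .
\end{equation}
Because of the two constraints, the terms of degree $0$ and $1$ in $(1-i\omega\cdot v)^2$ do not contribute to $\Pi_0f$. Hence
\begin{equation}\label{closure}
w=(P,m)=\Pi f+\big(\Delta_x^{-1}\nabla_x\cdot F,\,0\big).
\end{equation}
These two terms are included in $\psi_\omega$ so that the factor $(1+\lambda)^2$ in \eqref{row0} does not vanish at $\lambda=0$.

\paragraph{Differentiation of the equation.}
Call a multi-index $\alpha$ \emph{principal} if $\partial^\alpha$ consists of $s$ derivatives in $x$.

\begin{lemma}\label{lem:diff}
Let $f\in L^\infty_T\Hh^s$ solve $\Ll f=0$, with $a,b_0,b_1$ bounded by $M$ in $H^{s-1}(\TT^d)$. Then $\|\partial_tf\|_{\Hh^{s-2}}\leq C_M\|f\|_{\Hh^s}$. For $|\alpha|\leq s$ and $r=q+s-|\alpha|$,
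\[
\Ll\partial^\alpha f=Q_\alpha+S_\alpha,\qquad\|Q_\alpha\|_{H^{0,-1}_r}+\|S_\alpha\|_{H^{-1,0}_r}\leq C_M\|f\|_{\Hh^s},
\]
and $S_\alpha=0$ unless $\alpha$ is principal. If $f$ is the density of a regular solution and $\alpha$ is principal, one can take $S_\alpha=\Sigma[f]\cdot\nabla\partial^\alpha w$. The constant then depends on $\|f\|_{\Hh^s}$ and $\operatorname{dist}(m,\mathcal O^c)$.
\end{lemma}

\begin{proof}
The commutator $[\partial^\alpha,\Tr]f$ consists of derivatives of order $|\alpha|$, which are controlled in $L^2_r$. The other terms are multiples of $\nabla_v\cdot H_\beta$, where
\[
H_\beta=\partial^\beta a\,\nabla_v\partial^{\alpha-\beta}f-\partial^\beta b\,\partial^{\alpha-\beta}f,\qquad0\neq\beta\leq\alpha .
\]
Here $\nabla_v\partial^{\alpha-\beta}f$ has order at most $|\alpha|$. The factor $\partial^{\alpha-\beta}f$ has lower order, so it has one more weight, which absorbs the growth of $b$.

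If $|\beta|<s-1-d/2$, the coefficients are bounded. If $|\beta|$ is larger and $\beta$ is not principal, they belong to $L^2(\TT^d)$, and the factors involving $f$ are bounded in $x$ by Sobolev's inequality. In both cases $\|H_\beta\|_r\leq C_M\|f\|_{\Hh^s}$. The bound on $\partial_tf$ is obtained in the same way.

There remains the case where $\beta=\alpha$ is principal. The coefficients are then in $H^{-1}(\TT^d)$, and we set $S_\alpha=\nabla_v\cdot H_\alpha$. For a regular solution, $w$ is bounded in $H^s$ by \eqref{closure}. By \eqref{coef}, the coefficients of $\partial^\alpha a$ and $\partial^\alpha b$ are then bounded in $L^2$, apart from the terms containing $\nabla\partial^\alpha w$. These terms contribute exactly $\Sigma[f]\cdot\nabla\partial^\alpha w$.
\end{proof}

\paragraph{Differences of solutions.}
Let $f\in E_q$ be the density of a solution with viscosity $\nu$, and let $\Ll$ be its operator. Let $\bar f$ be the density of a regular solution with viscosity $\bar\nu$. Since $\nabla_xm$ is bounded,
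\[
a-\bar a=\sum_{j,l}a^{jl}(x,\bar m)\,\partial_{x_j}(m_l-\bar m_l)+O(|m-\bar m|),
\]
and likewise for $G$. Thus $g=f-\bar f$ satisfies
\begin{equation}\label{difference}
\begin{aligned}
&\Ll g=\Sigma[\bar f]\cdot\nabla(w-\bar w)+Q+(\nu-\bar\nu)\Delta_x\bar f,\qquad w-\bar w=\Pi g+e,\\
&\|Q(t)\|_{H^{0,-1}_q}+\|e(t)\|_{H^1}\leq C\|g(t)\|_q .
\end{aligned}
\end{equation}
Moreover $w-\bar w\in\Ww$, by Lemma \ref{lem:lin} applied to $f$ and to $\bar f$.

\subsection{Existence and stability}

We prove (i) and (iii). For $\mu$ close to $f_0$ in $\Hh^{s-2}$, define $m=\int\varphi\mu\,dv$, define $P$ by \eqref{poisson}, and then define $a$ and $b$. We do this whether or not $\mu$ satisfies the constraints. The maps $\mu\mapsto(m,a,b_0,b_1)\in C^2$ and $\mu\mapsto\Sigma[\mu]\in\Zz$ are Lipschitz near $f_0$, because $s\geq2d+10$. We can therefore choose $\Lambda$ and then $\delta_0$, depending only on $\Lambda_0$, with the following property. For a curve starting at $f_0$, the condition
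\begin{equation}\label{near}
\|\mu(t)-f_0\|_{\Hh^{s-2}}\leq\delta_0
\end{equation}
implies the assumptions of Proposition \ref{prop:key} on $a,b,\Sigma$, and keeps the last three terms of $[\mu(t)]$ bounded.

\paragraph{Step 1: positive viscosity.}
Fix $\nu>0$. Let $\mathcal B$ be the set of curves $\mu$ that satisfy \eqref{near} and $\|\mu(t)\|_{\Hh^s}\leq M$ on $[0,T]$. It is complete in $C([0,T];L^2_q)$. To $\mu\in\mathcal B$ we associate the solution $f$ of $\Ll f=0$, $f(0)=f_0$, with the coefficients of $\mu$. Lemma \ref{lem:diff} and \eqref{energy}, applied first with coefficients mollified in $x$, give $f\in C([0,T];\Hh^s)$ and
\[
\sup_t\|f\|_{\Hh^s}^2+\nu\sum_{|\alpha|\le s}\int_0^T\|\nabla_{x,v}\partial^\alpha f\|_{q+s-|\alpha|}^2\,dt\leq C\|f_0\|_{\Hh^s}^2+C_{M,\nu}\,T\sup_t\|f\|_{\Hh^s}^2 .
\]
With the bound on $\partial_tf$, this shows that $\mu\mapsto f$ preserves $\mathcal B$ if $M$ is large and $T$ is small. On $\mathcal B$, the coefficients are Lipschitz functions of $\mu$ from $L^2_q$ to $H^{-1}(\TT^d)$. By \eqref{energy}, the map $\mu\mapsto f$ has Lipschitz constant at most $C_{M,\nu}\sqrt T$. So it has a fixed point $f\geq0$, for some $T>0$ depending only on $\nu$ and $\Lambda_0$.

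To check the constraints, let $\rho=\int f\,dv-1$ and $\varsigma=\nabla_x\cdot u$. By \eqref{poisson},
\[
(\partial_t-\nu\Delta_x)\rho=-\varsigma,\qquad(\partial_t-\nu\Delta_x)\varsigma=\nabla_x\cdot\big(\rho\,(F-\nabla_xP-Gu)\big).
\]
Both functions vanish at $t=0$. As $\nu>0$, an $L^2$ estimate gives $\rho=\varsigma=0$.

The coefficients are continuous in $t$, of class $C^2$ in $x$ and affine in $v$. The corresponding linear SDE thus has a unique strong solution. Its density is $f$, by the identification of the law, so it solves \eqref{sde}.

\paragraph{Step 2: bounds uniform in $\nu$.}
Suppose that this solution exists on $[0,T]$ with $T\leq T_0$, and that it satisfies \eqref{near} and $\|f\|_{\Hh^s}\leq M$ there. If $\alpha$ is not principal, we apply Lemma \ref{lem:lin} to $\partial^\alpha f$. If $\alpha$ is principal, we apply Proposition \ref{prop:key} to $(\partial^\alpha f,\partial^\alpha w)$; by \eqref{closure}, the term $e$ is bounded in $H^1$ by $C_M$. With Lemma \ref{lem:diff}, we obtain
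\[
\sum_{|\alpha|\le s}\|\partial^\alpha f\|_{E_{q+s-|\alpha|}}+\|w\|_{L^2_TH^{s+1/2}}\leq C_0+C_M\sqrt T,\qquad\|f(t)-f_0\|_{\Hh^{s-2}}\leq C_MT .
\]
Here $C_0\geq\Lambda_0$ depends only on $\Lambda_0$, and $C_M$ does not depend on $\nu$.

Take $M=C_0+2$, and then $T$ such that $C_M\sqrt T\leq1$ and $C_MT\leq\delta_0/2$. Both assumed bounds are then strictly improved. By continuity in time and Step 1, the solution $f^\nu$ extends to $[0,T]$ and satisfies these bounds, for every $\nu\in(0,1]$.

\paragraph{Step 3: the limit $\nu\to0$.}
Take two solutions that satisfy the bounds of Step 2, and apply Proposition \ref{prop:key} to \eqref{difference}:
\[
\|g\|_{E_q}\leq C\big(\|g(0)\|_q+|\nu-\bar\nu|+\sqrt T\|g\|_{E_q}\big).
\]
After reducing $T$, this is (iii). In particular $f^\nu$ converges in $C([0,T];L^2_q)$ as $\nu\to0$. It also converges in $C([0,T];\Hh^{s-1})$, because the embedding $\Hh^s\subset\Hh^{s-1}$ is compact. The limit solves \eqref{FP} with $\nu=0$ and satisfies the constraints and all the bounds above. Lemmas \ref{lem:diff} and \ref{lem:lin} show that it is continuous in $\Hh^s$. The strong solution of \eqref{sde} is obtained as in Step 1.

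\subsection{Uniqueness}

We prove (ii). Let $\bar f$ be the solution just constructed, and consider any solution with the same $\nu$ and $f_0$. By the identification of the law, it has a density $f\in E_q$, and \eqref{difference} holds.

Proposition \ref{prop:key} requires no regularity of the drift in $x$, but it does require some of the diffusion. We therefore replace $a$ by $\bar a$ in $\Ll$, and add $\nabla_v\cdot((a-\bar a)\nabla_vg)$ to $Q$. On a short interval $[0,T']$ we get
\[
\|g\|_{E_q}\leq C\Big(\sqrt{T'}+\sup_{[0,T']\times\TT^d}|a-\bar a|\Big)\|g\|_{E_q}.
\]
The functions $a$ and $\bar a$ are continuous and agree at $t=0$. Hence $g=0$ if $T'$ is small. Since every $\bar f(t)$ is stable, the argument can be restarted at any time up to which $f=\bar f$. So $f=\bar f$ on the common interval, and $w=\bar w$ by \eqref{closure}. Both processes then solve the same SDE with locally Lipschitz coefficients. This completes the proof of Theorem \ref{thm:wp}. \qed

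\section{Nonexistence for unstable initial conditions}

Let $\mathcal U$ be the set of unstable functions, with the topology of $\Hh^s$. By Hurwitz's theorem, it is open in the closed set defined by $f\geq0$ and the two constraints. In particular it is a Baire space.

\begin{theorem}\label{thm:ip}
Let $\nu=0$. The set of $f_0\in\mathcal U$ for which \eqref{sde} has a regular solution on some interval $[0,T]$, $T>0$, is meagre in $\mathcal U$.
\end{theorem}

\begin{proof}
Let $\mathcal A_M$ be the set of data that have a regular solution on $[0,1/M]$ with $\|f\|_{\Hh^s}\leq M$ and $\operatorname{dist}(m,\mathcal O^c)\geq1/M$. It suffices to show that no $f_*\in\mathcal U$ is a relative interior point of the closure of $\mathcal A_M$.

\emph{An adjoint mode.} Choose $(x_0,\lambda,\omega)$ with $\Re\lambda>0$, and a row vector $\ell\neq0$ such that $\ell\,\Dd(x_0,\lambda,\omega)=0$ for $f_*$. Set
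\[
\Psi(v)=\frac{(1+\lambda)^2\ell_0+\sum_{l\geq1}\ell_l\varphi_l(v)}{\lambda+i\omega\cdot v},\qquad\tilde\ell=(0,\ell_1,\dots,\ell_N).
\]
By \eqref{D} and \eqref{row0},
\begin{equation}\label{null}
\int\Psi(v)\,i\omega\cdot\Sigma[f_*](x_0,v)\,dv=\tilde\ell .
\end{equation}
The function $\Psi$ does not agree with an affine function on the open set $V=\{f_*(x_0,\cdot)>0\}$. Indeed, $\Sigma(x_0,\cdot)$ is supported in $\overline V$, and $\Sigma_l^j$ annihilates affine functions for $l\geq1$. So \eqref{null} would give $\tilde\ell=0$. Then $\Psi$ would be a nonzero multiple of $(\lambda+i\omega\cdot v)^{-1}$, which is not affine on any open set.

\emph{A constraint on the data.} Fix a real $\chi\in C_c^\infty(\RR^d)$, not identically zero. For large $n$, set
\[
\Phi_n(t,x)=n^{d/4}\chi\big(\sqrt n\,(x-x_0)\big)e^{-n(\lambda t+i\omega\cdot(x-x_0))},\qquad
L_n(f_0)=\iint\Phi_n(0,x)\Psi(v)\,(\omega\cdot\nabla_x)^sf_0\,dx\,dv .
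\]
Let $f$ be a solution issued from $f_0\in\mathcal A_M$, with the bounds above. Put $g=(\omega\cdot\nabla_x)^sf$ and $w'=(\omega\cdot\nabla_x)^sw$. Then $\|g\|_q+\|w'\|_{L^2}\leq C_M$ and $\int g\,dv=0$. By Lemma \ref{lem:diff}, $\Ll g=\Sigma[f]\cdot\nabla w'+Q$ with $Q$ bounded in $H^{0,-1}_q$.

We test this equation with $\Phi_n\Psi$ and move the derivatives off $g$ and $w'$. The terms of order $n$ come from differentiating the exponential. We find
\[
\frac d{dt}\iint\Phi_n\Psi g=n\int\Phi_n\,(\Gamma-\tilde\ell)\,w'\,dx+O\big(\sqrt n\,e^{-nt\Re\lambda}\big),\qquad\Gamma(t,x)=\int\Psi\,i\omega\cdot\Sigma[f(t)]\,dv .
\]
By \eqref{null} and the bound on $\partial_tf$, we have $|\Gamma-\tilde\ell|\leq C\big(t+|x-x_0|+\|f_0-f_*\|_{\Hh^{s-2}}\big)$. Integrate over $[0,1/M]$; the boundary term at $1/M$ is exponentially small. This gives
\begin{equation}\label{constraint}
|L_n(f_0)|\leq C\big(n^{-1/2}+\|f_0-f_*\|_{\Hh^{s-2}}\big),
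\end{equation}
with $C$ independent of $n$ and of $f_0\in\mathcal A_M$. The inequality extends to the closure of $\mathcal A_M$.

\emph{A perturbation that violates it.} Since $\Psi$ is not affine on $V$, there is a real $\phi\in C_c^\infty(V)$ with $\int\phi=0$, $\int v\phi=0$ and $\int\phi\Psi\neq0$. The functions $\theta_n=n^{-s}\Re\Phi_n(0,\cdot)$ are bounded in $H^s(\TT^d)$ and tend to $0$ in $H^{s-1}(\TT^d)$. Hence, for large $n$, the function $f_n=f_*+\epsilon\theta_n\phi$ is admissible and lies within $C\epsilon$ of $f_*$ in $\Hh^s$.

Suppose that $f_*$ is interior to the closure of $\mathcal A_M$, and fix $\epsilon>0$ small. Then \eqref{constraint} gives $L_n(f_n)\to0$ and $L_n(f_*)\to0$. However,
\[
L_n(f_n)-L_n(f_*)\longrightarrow\frac{\epsilon\,i^s}{2(2\pi)^d}\int\chi^2\int\phi\Psi\neq0 .\qedhere
\]
\end{proof}

\section{The simplified Langevin and IP models}

An initial condition is called \emph{Gaussian} if $f_0(x,\cdot)$ is the normal density with mean $u_0(x)$ and covariance $R_0(x)>0$, where $u_0,R_0\in H^s(\TT^d)$.

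\begin{theorem}\label{thm:gauss}
\begin{itemize}
\item[(i)] Assume $G^{jl}=a^{jl}=0$, as in the simplified Langevin model. Then every admissible $f_0$ that is log-concave in $v$ for each $x$ is stable.
\item[(ii)] For the IP model \eqref{IP}, an admissible Gaussian $f_0$ is stable if and only if \eqref{threshold} holds at every point.
\item[(iii)] For the IP model, consider the admissible Gaussian data for which the left side of \eqref{threshold} exceeds $1$ at some point. They are unstable. If $\nu=0$, those that admit a regular solution on some time interval form a meagre subset, for the $H^s$ topology on $(u_0,R_0)$.
\end{itemize}
\end{theorem}

\subsection{Log-concave data}

If $G^{jl}=a^{jl}=0$, the matrix $\Dd$ is triangular. Let $\varrho$ be the density of $\omega\cdot v$ under $f_0(x,\cdot)$, and let $\zeta=i\lambda$. By \eqref{row0},
\begin{equation}\label{penrose}
\det\Dd=-(1+\lambda)^2\int\frac{\varrho(y)}{(y-\zeta)^2}\,dy=-(1+\lambda)^2\int\frac{\varrho'(y)}{y-\zeta}\,dy .
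\end{equation}
By Pr\'ekopa's theorem $\varrho$ is log-concave. Let $y_*$ be a maximum point, so that $(y_*-y)\varrho'(y)\geq0$.

Suppose that the last integral in \eqref{penrose} vanishes with $\Im\zeta>0$. Since $\int\varrho'=0$, the integral $\int\frac{(y_*-y)\varrho'(y)}{y-\zeta}dy$ vanishes too. This is impossible, because its imaginary part is positive.

For real $\zeta$, the boundary value has imaginary part $\pi\varrho'(\zeta)$. If $\varrho'(\zeta)=0$, log-concavity forces $\varrho(\zeta)\in\{0,\max\varrho\}$. The boundary value is then $\int\frac{\varrho(y)-\varrho(\zeta)}{(y-\zeta)^2}dy\neq0$. This proves (i).

\subsection{The anisotropy threshold}

Fix $x$ and $\omega$. Only the gradient of $u$ enters \eqref{IP}. So in \eqref{mode} it suffices to keep the components $p\in\mathbb C$ and $\mathsf v\in\mathbb C^3$ of $w$ that correspond to $P$ and $u$. A translation of $v$ shifts $\lambda$ by an imaginary number, and a dilation multiplies it by a positive one. We may thus assume $u=0$ and $\omega\cdot R\omega=1$. With $y=\omega\cdot v$, the equations are
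\[
(\lambda+iy)g=i\Big(p\,\omega\cdot\nabla_vf_0-C_2\nabla_v\cdot(y\,\mathsf vf_0)-\frac{C_2}3(R\omega\cdot\mathsf v)\Delta_vf_0\Big),\qquad\int g=0,\quad\int vg=\mathsf v .
\]
The computations below extend to $\Re\lambda=0$ by continuity. Integrating the first equation in $v$ gives $\omega\cdot\mathsf v=0$. Set
\[
r=R\omega-\omega\in\omega^\perp,\qquad\beta=\frac{C_2}3\,r\cdot\mathsf v,\qquad I_j(\lambda)=\int_0^\infty t^je^{-\lambda t-t^2/2}\,dt .
\]
By the proof of (i), $I_1$ has no zero in $\Re\lambda\geq0$.

The function $h(y)=i/(\lambda+iy)$ satisfies $\int h^{(j)}f_0\,dv=i(-i)^jI_j$. Gaussian integration by parts gives $\int v\,h^{(j)}f_0\,dv=R\omega\int h^{(j+1)}f_0\,dv$. Hence the condition $\int g=0$ and the component of $\int vg=\mathsf v$ orthogonal to $\omega$ become
\[
-pI_1+i\beta I_2=0,\qquad\mathsf v=ipI_2\,r+C_2I_1\mathsf v+\beta I_3\,r .
\]
Eliminating $p$, we find
\[
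(1-C_2I_1)\,\mathsf v=\frac{C_2}3\Big(I_3-\frac{I_2^2}{I_1}\Big)(r\cdot\mathsf v)\,r,\qquad \mathsf v\in\omega^\perp .
\]
Therefore $\det\Dd$ vanishes exactly when the function
\[
\Theta_\gamma(\lambda)=1-C_2I_1-\gamma\Big(I_3-\frac{I_2^2}{I_1}\Big)=I_1\Big(\frac1{I_1}-C_2-\gamma(\log I_1)''\Big)
\]
vanishes for $\gamma=0$ or for $\gamma=C_2|r|^2/3$. We use three properties of $\Theta_\gamma$, valid for all $C_2,\gamma\geq0$.
\begin{itemize}
\item Since $I_j\sim j!\,\lambda^{-j-1}$, we have $\Theta_\gamma\to1$ at infinity in the closed half-plane.
\item Since $(I_1,I_2,I_3)(0)=(1,\sqrt{\pi/2},2)$, we have $\Theta_\gamma(0)=1-C_2-\gamma(4-\pi)/2$.
\item $\Theta_\gamma$ does not vanish on $i\RR\setminus\{0\}$. Indeed, for $y>0$ we have $\Im I_1(iy)=-\sqrt{\pi/2}\,ye^{-y^2/2}<0$, and $\Im(\log I_1)''(iy)\leq0$ by Lemma \ref{lem:app}. So $\Theta_\gamma/I_1$ has positive imaginary part there. The case $y<0$ follows by conjugation.
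\end{itemize}
If $\Theta_\gamma(0)<0$, there is a positive real zero. If $\Theta_\gamma(0)>0$, replace $(C_2,\gamma)$ by $(tC_2,t\gamma)$ for $0\le t\le1$. No zero meets the imaginary axis along this path, so the argument principle shows that there is none in the closed half-plane.

Before normalization, $|r|^2=|R\omega|^2/(\omega\cdot R\omega)^2-1$. By Kantorovich's inequality, its maximum over $\omega$ is $(\kappa-1)^2/(4\kappa)$. This proves (ii) and the instability in (iii).

For the last assertion of (iii), we repeat the end of the proof of Theorem \ref{thm:ip} with a Gaussian perturbation. The columns of $\Dd$ that correspond to second moments are unit vectors, so the matching entries of $\ell$ vanish. Thus $\Psi=(c+\ell'\cdot v)/(\lambda+i\omega\cdot v)$.

If $\ell'$ were parallel to $\omega$, we would have $\Psi=c_1+c_2/(\lambda+i\omega\cdot v)$. The component $0$ of \eqref{null} and the nonvanishing of $I_1$ would then give $c_2=0$. But $\Psi$ is not affine. So there is a real vector $\omega'\perp\omega$ with $\ell'\cdot\omega'\neq0$.

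Let $f_n$ be the Gaussian datum with the same mean as $f_*$ and with covariance $R_0+\epsilon\theta_n(\omega\otimes\omega'+\omega'\otimes\omega)$. Then $f_n\to f_*$ in $\Hh^{s-2}$. By the chain rule, $L_n(f_n)-L_n(f_*)$ has the limit computed in the proof of Theorem \ref{thm:ip}, with $\phi=\partial_\omega\partial_{\omega'}f_*(x_0,\cdot)$, the derivatives being in $v$. Since
\[
\int\phi\Psi\,dv=-i\,(\ell'\cdot\omega')\int\frac{f_*(x_0,v)}{(\lambda+i\omega\cdot v)^2}\,dv\neq0,
\]
we reach the same contradiction with \eqref{constraint}. \qed

\paragraph{Remark.} The term containing $\gamma$ comes only from the production $\mathcal P$ in the diffusion coefficient. If $\mathcal P$ is removed from $a$, the same computation shows that all admissible Gaussian data are stable when $C_2<1$.

\subsection{Loss of stability in finite time}

\begin{proposition}\label{prop:loss}
Consider the simplified Langevin model with $\nu=0$ and $\varepsilon=\varepsilon(\mathsf k)$. There are $A,\tau_*>0$ such that, for all large integers $n$, the stable Gaussian datum
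\[
u_0=A(\cos nx_3,\sin nx_3,0),\qquad R_0=I,
\]
has $T^*\leq\tau_*/n$.
\end{proposition}

\begin{proof}
Write $G=-\beta(\mathsf k)I$ and $2a=\sigma^2(\mathsf k)I$. On $[0,\tau_*]$, consider the McKean equation for $V=(Z,Y)\in\mathbb C\times\RR$:
\[
dV=(-iYZ,0)\,d\tau-\frac{\beta(\mathsf k)}n\,(Z-\EE Z,\,Y)\,d\tau+\frac{\sigma(\mathsf k)}{\sqrt n}\,dW,\qquad\mathsf k=\tfrac12\EE|V-\EE V|^2,
\]
where $V_0$ is normal with mean $(A,0,0)$ and covariance $I$. For $n=\infty$ the solution is $(e^{-i\tau Y_0}Z_0,Y_0)$, and $\mathsf k\geq3/2$.

Prescribe continuous curves $(\mathsf k,\EE Z)$ close to these limiting ones. Then $Y$ is Gaussian and $Z$ is given by variation of constants. The resulting map on curves is within $O(n^{-1/2})$ of the limiting pair and has Lipschitz constant $O(n^{-1/2})$. So a solution exists for large $n$. As $n\to\infty$, $\Re Z_{\tau_*}$ converges in law to $A\cos(\tau_*\xi)+\xi'$, where $\xi,\xi'$ are independent standard normal variables.

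Let $X_0$ be uniform and independent of $(V_0,W)$. Set
\[
U^3_t=Y_{nt},\qquad U^1_t+iU^2_t=e^{inX^3_t}Z_{nt},\qquad dX_t=U_t\,dt.
\]
Given $V$, the map $X_0\mapsto X_t$ is triangular and preserves Lebesgue measure. So $X_t$ is uniform and independent of $V$. By It\^o's formula, $(X,U)$ solves \eqref{sde} with $P=0$ and a rotated Brownian motion. By uniqueness and \eqref{penrose}, taken at $x_3=0$ with $\omega=(1,0,0)$, it suffices to show that $\EE(\Re Z_{\tau_*}-\zeta)^{-2}$ has a non-real zero. By Hurwitz's theorem, taking $A$ and then $n$ large, it suffices to prove this for $\EE(\cos(\tau_*\xi)-\zeta)^{-2}$.

Write $\zeta=(z+1/z)/2$ with $|z|<1$, and let $\epsilon=e^{-\tau_*^2/2}$. The expansion of the Poisson kernel gives
\[
\EE\frac1{\zeta-\cos(\tau_*\xi)}=\frac{2z}{1-z^2}\Big(1+2\sum_{j\geq1}\epsilon^{j^2}z^j\Big).
\]
The derivative of the right side is $2(1-z^2)^{-2}$ times the entire function
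\[
1+4\epsilon z+z^2+\epsilon^4(6z^2-2z^4)+O(\epsilon^9).
\]
The quadratic $1+4\epsilon z+z^2$ has a simple root $z_\epsilon$ on the unit circle, and $z_\epsilon\to i$ as $\epsilon\to0$. Hence the full function vanishes at a point $z_\epsilon(1-4\epsilon^4+o(\epsilon^4))$. For large $\tau_*$ this point is non-real and lies in the open unit disc, as required.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:app}
For $y>0$ we have $\Im(\log I_1)''(iy)\leq0$.
\end{lemma}

\begin{proof}
An integration by parts gives $I_1''=\lambda I_1'+2I_1$. Hence $\psi(y)=e^{y^2/4}I_1(iy)$ solves
\[
\psi''=\Big(\frac{y^2}4-\frac32\Big)\psi,\qquad\psi(0)=1,\quad\psi'(0)=-i\sqrt{\pi/2}.
\]
The Wronskian $\Im(\bar\psi\psi')$ is constant. With $H=|\psi|^2$, this reads $\Im(\log\psi)'=-\sqrt{\pi/2}/H$. Therefore
\[
\Im(\log I_1)''(iy)=-\Im(\log\psi)''(y)=-\sqrt{\pi/2}\;H'/H^2 ,
\]
and we must show that $h=H'$ is nonnegative. From the equation for $\psi$,
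\begin{equation}\label{ode}
h''+(6-y^2)h=yH,\qquad h(0)=0,\quad h'(0)=\pi-3>0 .
\end{equation}

Suppose that $h$ has a first positive zero $y_1$. On $[0,y_1]$ we have $H\geq1$ and $h''+6h\geq0$. By variation of constants, $h(y)\geq(\pi-3)\sin(\sqrt6\,y)/\sqrt6$ for $y\leq\min(y_1,\pi/\sqrt6)$. So $y_1\geq\pi/\sqrt6$ and $\int_0^{y_1}h\geq(\pi-3)/3$.

On the other hand, multiplying \eqref{ode} by $h'$ and integrating gives
\[
\frac12h'(y_1)^2+\int_0^{y_1}\big(2yh^2+Hh\big)\,dy=\frac12(\pi-3)^2 .
\]
Thus $\int_0^{y_1}h\leq(\pi-3)^2/2<(\pi-3)/3$, a contradiction.
\end{proof}

\end{document}
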